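# Sharp thresholds for multistationarity and absolute concentration robustness in random reaction networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the limiting probabilities of multistationarity and of absolute concentration robustness (ACR), at every edge density, in the type-homogeneous stochastic block model of Joshi, Kaihnsa, Nguyen and Shiu. Write the edge parameter as $p_n=\lambda_n/n^3$. The network is multistationary with high probability if and only if $\liminf\lambda_n\ge\lambda_*\approx0.1225$, where $\lambda_*$ solves an explicit equation. Below $\lambda_*$ we find the limiting probability and its critical exponent. ACR disappears at $\lambda_n=\frac2{17}\log n+O(1)$, with a Poisson law for the number of ACR species.

## 1. Introduction

### The model

The species are $X_1,\dots,X_n$. The complexes are $0$, $X_i$, $2X_i$ and $X_i+X_j$, viewed as vectors in $\mathbb R^n$. A *reaction* $r$ is a reversible pair $y_r\rightleftharpoons y_r'$ of distinct complexes, and a *network* is a set of reactions. Put $\gamma_r=y_r'-y_r$, and let $S$ be the span of the $\gamma_r$. Rate constants $a_r,b_r>0$ define the mass-action system
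$$\dot x=\sum_r v_r(x)\gamma_r,\qquad v_r(x)=a_rx^{y_r}-b_rx^{y_r'}.$$

Steady states are always taken to be positive. Two states are *compatible* if their difference lies in $S$. A steady state is *nondegenerate* if the Jacobian there is invertible on $S$. We consider three properties of a network.

- It is *multistationary* if some rate constants give two compatible steady states.
- It is *bistable* if some rate constants give three compatible nondegenerate steady states, two of them linearly stable within their compatibility class.
- It *has ACR* (unconditional ACR in [1]) if it has an *ACR species*. This is a species $X_i$ such that, for all rate constants, a steady state exists and $x_i$ is the same at all steady states.

The *size* $k(r)\in\{1,2,3,4\}$ is the number of distinct species in $y_r$ plus the number in $y'_r$. The reactions of size 1, namely $0\rightleftharpoons X_i$ and $0\rightleftharpoons 2X_i$, are called *flows*. The random network $G_n$ contains each reaction independently with probability
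$$\min\{1,\lambda_n n^{1-k(r)}\}.$$
This is the type-homogeneous stochastic block model of [1], with $\lambda_n=n^3p_n$. "W.h.p." means with probability tending to 1.

### Previous results

The best previous result we know is the main theorem of Joshi, Kaihnsa, Nguyen and Shiu [1], which builds on Anderson and Nguyen [2]. It states that the following hold w.h.p.

| Range | Multistationary | ACR |
|---|---|---|
| $n^{-1}\ll\lambda_n\ll n^{-1/3}$ | no | yes |
| $1\ll\lambda_n\le\frac2{17}\log n-\omega(1)$ | yes, nondegenerately | yes |
| $\lambda_n\ge\log n+\omega(1)$ | yes, nondegenerately | no |

This leaves both properties open from $n^{-1/3}$ up to constant $\lambda_n$. It also leaves ACR open between $\frac2{17}\log n$ and $\log n$.

Other random models have since been studied, numerically for multistability [3] and structurally for percolation and conservation laws [4]. Peng, Deng, Zou and Li [5] showed that a species appearing in a conservation law of a weakly reversible network cannot have ACR. That obstruction is absent once $\lambda_n\ge1$, since then $S=\mathbb R^n$.

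### New results

Let
$$g(t)=5t+3t^2+\tfrac12t^3.$$
For $0<\lambda\le1/6$, define $\theta=\theta(\lambda)\in(0,1)$ and $\rho=\rho(\lambda)$ by
$$1-\theta=(1-\lambda)^2e^{-\lambda g(\theta)},\qquad \rho=\lambda g'(\theta).\tag{1}$$
Let $\lambda_*$ be the solution of $\rho(\lambda_*)=1$. Section 2 shows that these quantities are well defined. Numerically, $\lambda_*\approx0.1225$.

The *incidence graph* of a network is the bipartite multigraph with one edge between a species and a reaction for each side of the reaction containing that species. All graph terminology for networks refers to this graph. *Unicyclic* means connected with exactly one cycle.

Let $\mathcal M$ be the set of isomorphism classes of multistationary unicyclic networks in which every species has degree at least 2. Suppose $H$ has $s(H)$ species and $m(H)$ reactions, of which $f(H)$ are flows. Let $\operatorname{aut}H$ count the permutations of its species that preserve $H$. Put
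$$M(\lambda)=\sum_{H\in\mathcal M}\frac{\lambda^{m(H)}(1-\theta)^{s(H)}}{(1-\lambda)^{f(H)}\operatorname{aut}H}.$$

**Theorem A (multistationarity).** *Suppose $\lambda_n\to\lambda\in[0,\infty]$.*

1. *If $\lambda=0$, then w.h.p. $G_n$ is not multistationary.*
2. *If $0<\lambda<\lambda_*$, then $\mathbb P(G_n\text{ is multistationary})\to1-e^{-M(\lambda)}$, and $0<M(\lambda)\le\frac12\log\frac1{1-\rho}$. Moreover,*
$$e^{-M(\lambda)}=(\lambda_*-\lambda)^{1/4+o(1)}\qquad\text{as }\lambda\uparrow\lambda_*.$$
3. *If $\lambda\ge\lambda_*$, then w.h.p. $G_n$ is bistable.*

Call a species *solitary* if it occurs in at least one flow and in no reaction other than flows.

**Theorem B (ACR).** *For an arbitrary sequence $\lambda_n$, let*
$$\nu_n=n\bigl(1-(1-\lambda_n)_+^2\bigr)e^{-17\lambda_n/2}.$$
*Then $\mathbb P(G_n\text{ has ACR})=1-e^{-\nu_n}+o(1)$. If $\nu_n\to\nu<\infty$, then w.h.p. the ACR species are exactly the solitary species, and their number converges in law to $\mathrm{Poisson}(\nu)$.*

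For example, if $\lambda_n=\frac2{17}(\log n+c)$, the probability of ACR tends to $1-e^{-e^{-c}}$. Passing to subsequences in the two theorems gives exact criteria.

**Corollary.**

- *$G_n$ is w.h.p. not multistationary if and only if $\lambda_n\to0$.*
- *$G_n$ is w.h.p. multistationary if and only if $\liminf\lambda_n\ge\lambda_*$.*
- *$G_n$ has ACR w.h.p. if and only if $n\lambda_n\to\infty$ and $\frac2{17}\log n-\lambda_n\to\infty$.*
- *The two properties coexist w.h.p. if and only if $\liminf\lambda_n\ge\lambda_*$ and $\frac2{17}\log n-\lambda_n\to\infty$.*

The constant $\lambda_*$ exceeds $2/25$, the point where the branching process of the incidence graph becomes supercritical. Multistationarity is governed instead by a 2-core, which carries all steady-state flux.

**Remark.** The first row of the table is deduced in [1] from deficiency zero, using [2]. However, [2] groups $2X_i$ with $X_i+X_j$, whereas the arXiv text of [1] groups it with $X_i$. In the latter model, which is ours, some species w.h.p. has both flows once $\lambda_n\gg n^{-1/2}$, and the deficiency is then positive. Our proofs do not use deficiency.

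## 2. Preliminaries

We quote two results.

- **Birch's theorem** [6]. For $\zeta\in\mathbb R^n$, each class $(x_0+S)\cap\mathbb R^n_{>0}$ with $x_0>0$ contains exactly one $x$ with $\log x\in\zeta+S^\perp$.
- **Boros's theorem** [7]. Every weakly reversible mass-action system, in particular every reversible one, has a positive steady state.

A subnetwork $H$ is regarded as a network on the set $V(H)$ of species occurring in it. Its span is $S_H\subseteq\mathbb R^{V(H)}$, and it has *full rank* if equality holds. Unit vectors are written $\mathbf e_i$.

The *length* of a path or cycle is its number of reactions, and distances are measured accordingly. A reaction is *proper* if no species occurs on both sides. An improper reaction gives a cycle of length 1 and has one of the forms
$$A\rightleftharpoons2A,\qquad A\rightleftharpoons A+B,\qquad 2A\rightleftharpoons A+B,\qquad A+B\rightleftharpoons A+C.\tag{2}$$

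On $k$ given species there are $N_k$ proper reactions of size $k$, where $(N_2,N_3,N_4)=(5,6,3)$. Thus $g(t)=\sum_{k=2}^4N_kt^{k-1}/(k-1)!$, with $g(1)=17/2$ and $g'(1)=25/2$. For distinct species $i,j$,
$$\sum_{r\text{ proper},\ r\ni i,j}\mathbb P(r\in G_n)\,t^{k(r)-2}\le\frac{\lambda_ng'(t)}n,\tag{3}$$
with asymptotic equality for bounded $\lambda_n$.

To justify (1), let $\psi(t)=-\log(1-t)-\lambda g(t)+2\log(1-\lambda)$. For $\lambda\le1/6$ and $0<t<1$,
$$\psi''(t)=(1-t)^{-2}-\lambda(6+3t)>0.$$
Also $\psi(0)<0$ and $\psi(1^-)=\infty$. So $\psi$ has a unique zero $\theta$, and $\psi'(\theta)>0$. Hence $\theta$ and $\rho$ are smooth in $\lambda$, with positive derivatives. We have $\rho(0^+)=0$, and $\theta(1/6)\ge11/36$ gives $\rho(1/6)>1$. So $\lambda_*$ exists and is unique.

## 3. Deterministic criteria for multistationarity

### Networks with at most one cycle

Label each edge of the incidence graph by its signed stoichiometric coefficient: $-y_{r,i}$ on the left side of $r$, and $+y'_{r,i}$ on the right. For a cycle $i_1,r_1,\dots,i_\ell,r_\ell$, with indices modulo $\ell$, let $c_j$ and $c_j'$ be the labels of its edges $i_jr_j$ and $r_ji_{j+1}$. Its *gain* is
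$$\sigma=\prod_{j=1}^\ell(-c_j/c_j').$$
Reversing the cycle inverts $\sigma$.

Part (a) of the next lemma uses the determinant argument of Craciun–Feinberg [8] and Banaji–Craciun [9].

**Lemma 1.**

(a) *A forest is not multistationary. Neither is a unicyclic network with $\sigma<0$ or $\sigma=1$.*

(b) *Let $Q$ be a tree, or a unicyclic network with $\sigma\ne1$. If every species of $Q$ has degree at least 2, then $Q$ has full rank.*

*Proof.* (a) Let $x,x'$ be compatible steady states and put $\xi=x'-x\in S$. Let $\Gamma$ be the matrix with columns $\gamma_r$, so $\Gamma_{ir}$ is the sum of the labels of the edges $ir$.

Apply the mean value theorem to each monomial. This gives $v(x')-v(x)=-\widetilde\Gamma^{\top}\xi$, where $\widetilde\Gamma$ is built like $\Gamma$ after multiplying each edge label by a positive number. Thus $\Gamma\widetilde\Gamma^\top\xi=0$.

Let $d=\dim S$. The image of $\Gamma\widetilde\Gamma^\top$ lies in $S$, so its determinant on $S$ is the sum of its principal $d\times d$ minors. By Cauchy–Binet this equals
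$$\sum_{|I|=|J|=d}\det\Gamma_{IJ}\,\det\widetilde\Gamma_{IJ}.\tag{4}$$

Expand each minor over the perfect matchings between $I$ and $J$ in the incidence graph. Corresponding terms for $\Gamma$ and $\widetilde\Gamma$ have the same sign. There are at most two matchings. If there are two, they differ along the cycle, and the ratio of their terms in $\det\Gamma_{IJ}$ is $-\sigma^{\pm1}$. These terms have the same sign if $\sigma<0$, and they cancel if $\sigma=1$.

So every summand of (4) with $\det\Gamma_{IJ}\ne0$ is positive. Such a summand exists because $\Gamma$ has rank $d$. Hence $\xi=0$.

(b) Orient $Q$ away from its cycle, or away from a root species if $Q$ is a tree. Each species $i$ off the cycle has a child reaction, and that reaction is proper. Induction from the leaves gives $\mathbf e_i\in S_Q$. Modulo these vectors, the cycle reactions form a square matrix with determinant $\prod c_j-\prod(-c_j')$. This is nonzero when $\sigma\neq1$. ∎

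### Reduction to the core

The *core* of a network $G$ is its largest subnetwork in which every species has degree at least 2. If $\sum_r\beta_r\gamma_r=0$, then no species has degree 1 in the support of $\beta$, so this support lies in the core. In particular,
$$v_r(x)=0\quad\text{for every steady state $x$ and every $r$ outside the core.}\tag{5}$$

Call a subnetwork $H$ *shielded* if every reaction of $G\setminus H$ that meets $V(H)$ lies outside the core and meets $V(H)$ only in species $i$ with $\mathbf e_i\in S_H$.

**Lemma 2.** *Suppose every component of the core of $G$ is either a tree or a unicyclic network contained in a shielded unicyclic subnetwork. Then $G$ is multistationary if and only if some unicyclic component of its core is.*

*Proof.* Suppose no such component is multistationary. Let $x,x'$ be compatible steady states of $G$, and let $Q$ be a component of the core. We claim that $x=x'$ on $V(Q)$.

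If $Q$ is a tree or has gain different from 1, then it has full rank by Lemma 1(b). By (5), $x$ and $x'$ restrict to steady states of $Q$, which are therefore compatible. They coincide, by Lemma 1(a) or by assumption.

If $Q$ has gain 1, take a shielded unicyclic $H\supseteq Q$. By (5), $x$ and $x'$ restrict to steady states of $H$. The coordinate projection of $S$ to $\mathbb R^{V(H)}$ lies in $S_H$, so the restrictions are compatible. They coincide by Lemma 1(a). This proves the claim.

Put $\mu=\log x'-\log x$. Then $\mu\cdot\gamma_r=0$ for $r$ in the core by the claim, and for all other $r$ by (5). So $\mu\cdot(x'-x)=0$, which forces $x=x'$.

Conversely, suppose a component $Q$ is multistationary. By Lemma 1 it has full rank. Put $T=V(Q)$, and let $S'$ be the span of the reactions outside $Q$. Linear relations among reactions are supported on the core, and distinct components have disjoint species. Hence $S=\mathbb R^T\oplus S'$.

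Give $Q$ rate constants with two steady states, and set all other rate constants to 1. For each steady state $z$ of $Q$, choose $\zeta\perp S'$ with $\zeta|_T=\log z$. Birch's theorem gives $x$ compatible with $(1,\dots,1)$ such that $\log x\in\zeta+S^\perp$. Then $x|_T=z$, and $v_r(x)=0$ for $r\notin Q$. So $x$ is a steady state of $G$, and distinct $z$ give distinct $x$. ∎

### A criterion for bistability

A network $H$ is a *switch* if there are a vector $w\in\mathbb R^{V(H)}$ and reactions $y_1\rightleftharpoons y_2$, $y_3\rightleftharpoons y_4$ of $H$ such that
$$w\cdot y_1<w\cdot y_2<w\cdot y_3<w\cdot y_4,$$
and the other reactions of $H$ span the hyperplane $w^\perp$ of $\mathbb R^{V(H)}$.

The next proof is a fast–slow argument in the spirit of the inheritance results of [10, 11].

**Lemma 3.** *Every network $G$ containing a switch is bistable.*

*Proof.* Let $T=V(H)$, so that $\mathbb R^T=S_H\subseteq S$. Choose reactions of $G$ forming a basis of $S/\mathbb R^T$. Call these reactions *fast*, and likewise all reactions of $H$ except the two distinguished ones. The fast reactions span a hyperplane $S_0$ of $S$. Extend $w$ to $\mathbb R^n$ so that $w\perp S_0$. Then $S_0^\perp=\mathbb Rw+S^\perp$.

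Put $\alpha_j=w\cdot y_j$, and choose a nonzero function
$$\phi(u)=A_1u^{\alpha_1}-A_2u^{\alpha_2}+A_3u^{\alpha_3}-A_4u^{\alpha_4}$$
vanishing at $u=1,2,3$. By Descartes' rule of signs for real exponents, these zeros are simple and we may take all $A_j>0$. Thus $\phi'(1)<0$, $\phi'(2)>0$ and $\phi'(3)<0$. Set
$$h(x)=\frac{A_1x^{y_1}-A_2x^{y_2}}{\alpha_2-\alpha_1}(y_2-y_1)+\frac{A_3x^{y_3}-A_4x^{y_4}}{\alpha_4-\alpha_3}(y_4-y_3).$$
Let $F_0$ be the vector field of the fast reactions with all rate constants 1. Let $h_1$ be the corresponding field of the reactions that are neither fast nor distinguished. For $\varepsilon>0$, the field $F_\varepsilon=F_0+\varepsilon h+\varepsilon^2h_1$ is a mass-action field of $G$.

Fix a compatibility class, and let $\pi$ be the orthogonal projection onto $S_0$. For $\varepsilon>0$, the steady states in the class are the zeros of
$$\Psi_\varepsilon=\bigl(\pi F_\varepsilon,\ w\cdot(h+\varepsilon h_1)\bigr)\in S_0\times\mathbb R.$$
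For $u\in\{1,2,3\}$, Birch's theorem gives $x$ in the class with $\log x\in(\log u)w+S^\perp$. Vectors in $S^\perp$ vanish on $T$, so $x^{y_j}=u^{\alpha_j}$. These three points are therefore distinct, and each satisfies $\Psi_0(x)=0$.

At such a point,
$$DF_0\,\xi=-\sum_{r\text{ fast}}x^{y_r}\langle\gamma_r,\xi\rangle\gamma_r,\qquad\text{where }\langle\xi,\xi'\rangle=\sum_i\xi_i\xi_i'/x_i.$$
On $S$ this operator is self-adjoint and negative semidefinite for $\langle\cdot,\cdot\rangle$, with a one-dimensional kernel. Scale a kernel vector $\xi^0$ so that $(\xi^0_i/x_i)_i\in w+S^\perp$. Then
$$w\cdot\xi^0=\langle\xi^0,\xi^0\rangle>0,\qquad w\cdot Dh\,\xi^0=u\phi'(u)\ne0.$$
So $D\Psi_0$ is invertible on $S$, and the three zeros persist for small $\varepsilon>0$.

At each of them, all but one of the eigenvalues of $DF_\varepsilon|_S$ have negative real part, by continuity. The last eigenvalue $\tau_\varepsilon$ is real, with an eigenvector $\xi^\varepsilon\to\xi^0$. Since $w\cdot F_0\equiv0$,
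$$\tau_\varepsilon\,w\cdot\xi^\varepsilon=w\cdot DF_\varepsilon\,\xi^\varepsilon=\varepsilon\bigl(u\phi'(u)+o(1)\bigr).$$
Hence $\tau_\varepsilon$ has the sign of $\phi'(u)$. ∎

## 4. The core of the random network

Throughout this section, $\lambda_n\to\lambda\in(0,\lambda_*)$.

### The local limit

Let $\mathbb T$ be the following random tree, rooted at a species. Each species has each of its two flows as a child, independently with probability $\lambda$. For $k=2,3,4$, it also has an independent $\mathrm{Poisson}(\lambda N_k/(k-1)!)$ number of child reactions of size $k$. Each of these is uniform among the $N_k$ proper reactions on the parent and $k-1$ new child species.

A *ring* is a unicyclic network all of whose reactions lie on the cycle. Its species off the cycle are *side species*. Define a Poisson process $\Pi$ as follows. For each isomorphism class $C$ of rings, of length $\ell$ say, take an independent $\mathrm{Poisson}(\lambda^\ell/\operatorname{aut}C)$ number of copies. Attach an independent copy of $\mathbb T$ at every species of every ring.

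The *$R$-neighbourhood* of a set of species consists of all reactions containing a species at distance less than $R$ from the set. For a cycle, we use the set of all species in its reactions. The next lemma is the standard local description of a sparse random structure; compare [12].

**Lemma 4.** *Fix $L,R\ge1$.*

(a) *The empirical distribution of the rooted $R$-neighbourhoods of the species of $G_n$ converges in probability to the law of the $R$-neighbourhood of the root of $\mathbb T$.*

(b) *W.h.p. the $R$-neighbourhoods of the cycles of length at most $L$ in $G_n$ are disjoint and unicyclic. Their multiset of isomorphism types converges in law to the corresponding multiset for $\Pi$.*

*Proof.* A connected network $H$ of cycle rank $c$ satisfies $s(H)-\sum_r(k(r)-1)=1-c$. So its expected number of copies in $G_n$ is
$$(1+o(1))\,\lambda^{m(H)}n^{1-c}/\operatorname{aut}H.\tag{6}$$
Hence w.h.p. no connected subnetwork of bounded size has two cycles. This gives the first assertion of (b).

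Condition on the presence of finitely many given disjoint rings, and explore breadth-first from their species. The other reactions remain independent. At each explored species, the number of proper reactions of size $k$ whose other species are new is binomial, and it converges to $\mathrm{Poisson}(\lambda N_k/(k-1)!)$. While the explored set is bounded, the probability of an improper reaction or a repeated species is $O(1/n)$. So the explorations converge to independent copies of $\mathbb T$.

Now consider the joint factorial moments of the numbers of rings, with or without prescribed neighbourhoods. Overlapping rings contribute $O(1/n)$ by (6), and the contribution of disjoint rings factorises asymptotically. The method of moments gives (b). Exploring from one and from two fixed species, and applying Chebyshev's inequality, gives (a). ∎

We describe the core by the usual recursion on trees; compare [13]. In $\mathbb T$:

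- every species is *0-alive*;
- a reaction is *$t$-alive* if all its children are $t$-alive, so flows always are;
- a species is *$(t+1)$-alive* if it has a $t$-alive child.

*Alive* means $t$-alive for every $t$, and *dead* means not alive. Degrees are finite, so a species is alive exactly when it has an alive child. The probability $\theta_t$ that the root is $t$-alive satisfies
$$\theta_0=1,\qquad\theta_{t+1}=1-(1-\lambda)^2e^{-\lambda g(\theta_t)}.$$
Hence $\theta_t\downarrow\theta$.

A ring of $\Pi$ is *live* if all its side species are alive. We grow two networks from a live ring.

- Its *live part* is obtained by adding, at every species reached, all alive child reactions.
- Its *hull* is obtained in the same way, except that at a dead species we add all child reactions.

**Lemma 5.** *Almost surely every hull is finite.*

*Proof.* The species of a hull form a two-type branching process, with types alive and dead. An alive species has only alive offspring, and their mean number is $\lambda\theta g'(\theta)/\theta=\rho<1$.

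Conditioning a species to be dead removes its alive child reactions and leaves the Poisson process of its dead child reactions unchanged. A reaction with a dead child is dead. So a dead species has a finite mean number of offspring, and its mean number of dead offspring is $\frac{25}2\lambda(1-\theta)$.

By (1), $-\log(1-\theta)\ge\lambda(2+g(\theta))$. Therefore
$$\lambda(1-\theta)\le\frac{-(1-\theta)\log(1-\theta)}{2+g(\theta)}\le\frac{\theta-\theta^2/2}{2+5\theta+3\theta^2}<\frac2{25}.$$
The last inequality is equivalent to $37\theta^2-30\theta+8>0$, which always holds. The mean matrix is thus triangular with both diagonal entries below 1. ∎

### Long cycles

**Lemma 6.** *Let $B_L$ be the event that some component of the core of $G_n$ has a cycle, but none of length at most $L$. Then $\lim_{L\to\infty}\limsup_n\mathbb P(B_L)=0$.*

*Proof.* Choose $t\ge1$, numbers $\theta_t<\vartheta_0<\vartheta<1$, and $\bar\rho<1$, such that $\lambda_ng'(\vartheta)\le\bar\rho$ for large $n$.

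For a network $G$, let $W(G)$ be the set of species $i$ with the following property: $i$ occurs in a subnetwork $H\subseteq G$ in which every other species at $H$-distance less than $t$ from $i$ has degree at least 2. This set increases with $G$. Membership depends only on the $t$-neighbourhood of $i$, and the root of $\mathbb T$ has the property exactly when it is $t$-alive.

Call $G$ *typical* if $|W(G)|\le\vartheta_0n$ and all species have degree at most $\log n$. Typicality is preserved under deleting reactions. W.h.p. $G_n$ is typical, by Lemma 4(a) and because a given species lies in $D$ or more reactions with probability at most $O(1)^D/D!$.

A *chain* of length $\ell$ consists of proper reactions $r_1,\dots,r_\ell$ and distinct species $i_0,\dots,i_\ell$ with $i_{j-1},i_j\in r_j$. The remaining species of these reactions, again called side species, must be distinct from one another and from the $i_j$.

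Let $P$ be a fixed ring or chain of length at most $\log^2n$, with $s$ species, of which $b$ are side species. We claim that, for large $n$ and uniformly in $P$,
$$\mathbb P(G_n\text{ typical},\ P\subseteq\operatorname{core}G_n)\le2\vartheta^b\,\mathbb P(P\subseteq G_n).\tag{7}$$

Given $P\subseteq G_n$, the network has the law of $G_n\cup P$. If $G_n\cup P$ is typical, so is $G_n$. By symmetry, it therefore suffices to fix a typical $G$, place the species of $P$ by a uniformly random injection, and show that
$$\mathbb P\bigl(P\subseteq\operatorname{core}(G\cup P)\bigr)\le2\vartheta^b.$$

Suppose $P\subseteq\operatorname{core}(G\cup P)$. Let $i$ be a side species at $G$-distance more than $t$ from all other species of $P$. Since $i$ has degree 1 in $P$, the subnetwork $\operatorname{core}(G\cup P)\setminus P$ shows that $i\in W(G)$.

Place the species one at a time. Call one *crowded* if it lands within $G$-distance $2t$ of an earlier one. Given the past, a species is crowded with probability at most $\delta=2s(4\log n)^{2t}/n$, and it lands in $W(G)$ with probability at most $\vartheta$.

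Uncrowded species are pairwise more than $2t$ apart. So if exactly $j$ species are crowded, at most $j$ uncrowded species lie within distance $t$ of a crowded one. All other uncrowded side species, at least $b-2j$ of them, must land in $W(G)$. Summing over the choices of the two exceptional sets bounds the probability by
$$\sum_{j\ge0}s^j(s+1)^j\delta^j\vartheta^{b-2j}=(1+o(1))\vartheta^b.$$
This proves (7).

Let $L\ge2$ and suppose $B_L$ occurs. Take a shortest cycle in the offending component. Its reactions form a ring, since any extra incidence would give a shorter cycle. So the core contains a ring with length in $(L,\log^2n]$, or a chain of length $\ell_0=\lfloor\log^2n\rfloor$. Summing (7) with the help of (3) gives
$$\mathbb P(B_L)\le o(1)+2\sum_{\ell>L}\bar\rho^{\,\ell}+2n\bar\rho^{\,\ell_0}.$$
The last term tends to 0, and the lemma follows. ∎

## 5. Proof of Theorem A

**Step 1: $\lambda=0$.** By (2), the expected number of improper reactions is at most $\frac72\lambda_n$. By (3), the expected number of cycles of length $\ell\ge2$ made of proper reactions is at most $(\frac{25}2\lambda_n)^\ell$. So w.h.p. $G_n$ is a forest, and Lemma 1(a) gives part 1.

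In Steps 2–4, assume $0<\lambda<\lambda_*$.

**Step 2: counting live rings.** A cycle of length $\ell\ge2$ can be listed in $2\ell$ ways, by choosing a starting species and a direction. By (3) and (6), the mean number of live rings of length $\ell$ in $\Pi$ is at most
$$\rho^\ell/(2\ell),\tag{8}$$
with equality for $\ell\ge3$. The bound also holds for $\ell=1$, where (2) gives the mean $\lambda(1+2\theta+\theta^2/2)\le\rho/2$.

A live part is finite and unicyclic, and all its species have degree at least 2. Let $H$ be any network with these properties. The mean number of copies of $H$ in $\Pi$ is $\lambda^{m(H)}/\operatorname{aut}H$. In any copy, all species and reactions off the cycle are alive, by induction from the leaves. So the copy is a live part exactly when none of its species has a further alive child reaction. This has probability
$$(1-\lambda)^{2s(H)-f(H)}e^{-\lambda g(\theta)s(H)}=(1-\theta)^{s(H)}(1-\lambda)^{-f(H)}.$$
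Thus the number of multistationary live parts in $\Pi$ is $\mathrm{Poisson}(M(\lambda))$. By (8), $M(\lambda)\le\frac12\log\frac1{1-\rho}$.

The network
$$H_0=\{A\rightleftharpoons2A,\quad0\rightleftharpoons A+B,\quad0\rightleftharpoons B\}$$
is a switch, with $w=(1,-1)$. So $H_0\in\mathcal M$, and $M(\lambda)>0$.

**Step 3: the limit law.** Every dead species has a finite *certificate*. It consists of the complete list of its child reactions and, for each of them, a dead child with its own certificate. A certificate for a reaction is a certificate for one of its children. Whenever a certificate occurs in a network, induction from the leaves shows that the reaction above it is outside the core.

Fix $\varepsilon>0$. By Lemma 6, choose $L$ so that $\limsup_n\mathbb P(B_L)<\varepsilon$ and $\sum_{\ell>L}\rho^\ell<\varepsilon$. By Lemma 5, choose $R$ so that, with probability at least $1-\varepsilon$, every ring of $\Pi$ of length at most $L$ has the following at distance less than $R$:

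- if the ring is not live, a certificate for a dead side species;
- if the ring is live, its hull, and a certificate for every dead reaction meeting the hull.

In that case the $R$-neighbourhood determines whether the ring is live, and it determines the live part and the hull. By Lemma 4(b), we can couple $G_n$ and $\Pi$ so that these neighbourhoods agree w.h.p.

Then, with probability at least $1-2\varepsilon-o(1)$, the event $B_L$ fails and the following hold for the rings of $G_n$ of length at most $L$.

- A ring that is not live is not contained in the core.
- Each live part is a component of the core. Indeed, its species have degree at least 2, and every other reaction meeting it has a certificate.
- Each hull $H$ is unicyclic and shielded. Indeed, any other reaction meeting $H$ is a certified dead child of an alive species $i$. All alive child reactions of alive species of $H$ lie in $H$, so $\mathbf e_i\in S_H$ by induction from the leaves.

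Since $B_L$ fails, all other components of the core are trees. By Lemma 2, $G_n$ is then multistationary exactly when one of these live parts is. Live rings of $\Pi$ longer than $L$ occur with probability less than $\varepsilon$. Letting $\varepsilon\to0$ gives the limit $1-e^{-M(\lambda)}$.

**Step 4: the critical exponent.** Consider a live ring of $\Pi$ of length $\ell\ge3$, with a uniformly chosen starting species and direction. By the count leading to (8), its $\ell$ steps are independent and identically distributed. The trees at its cycle species are independent copies of $\mathbb T$, independent of the steps.

Each of the five proper reactions of size 2 has probability $1/g'(\theta)\ge2/25$ of being a given step. The factors $-c_j/c_j'$ of the gain lie in $\{1,-1,2,\frac12\}$, and each value has probability at least $2/25$. The following therefore hold as $\ell\to\infty$, uniformly for $\lambda\in[\lambda_*/2,\lambda_*)$.

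(i) $\mathbb P(\sigma>0)\to\frac12$. The sign of $\sigma$ is a product of independent signs whose means are bounded away from $\pm1$.

(ii) $\mathbb P(\sigma=1)\to0$. The quantity $\log_2|\sigma|$ is a lazy simple random walk whose step variance is bounded below.

(iii) With probability tending to 1, some step from a species $A$ to a species $B$ is the reaction $A\rightleftharpoons B$, and the tree at $B$ contains reactions $0\rightleftharpoons B+Y$ and $0\rightleftharpoons Y$. This happens independently at each step, with probability at least $\frac2{25}(1-e^{-\lambda^2})$.

Suppose that $0<\sigma\ne1$ and that the event in (iii) occurs. Let $H$ consist of the ring, the portions of the live part hanging from its side species, and the two reactions involving $Y$.

Consider a vector $w\in\mathbb R^{V(H)}$ orthogonal to all reactions of $H$ except $A\rightleftharpoons B$ and $0\rightleftharpoons Y$. It vanishes on the side species and their descendants, by induction from the leaves. The remaining conditions determine $w$ from the free value $w_B$, by going round the cycle. They give $w_A=\sigma w_B$ and $w_Y=-w_B$. So these vectors $w$ form a line.

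With $w_B=1$, the complexes $Y,0,B,A$ have weights $-1,0,1,\sigma$. Hence $H$ is a switch contained in the live part. On the other hand, if $\sigma<0$, the live part is not multistationary, by Lemma 1(a).

Let $M_{\rm sw}(\lambda)$ be the mean number of live parts containing a switch. Such live parts are multistationary, by Lemma 3. Among live rings of length $\ell$, the proportions counted by $M_{\rm sw}$ and by $M$ therefore both tend uniformly to $\frac12$. By (8), as $\lambda\uparrow\lambda_*$, both $M_{\rm sw}(\lambda)$ and $M(\lambda)$ equal
$$\Bigl(\frac14+o(1)\Bigr)\log\frac1{1-\rho}.\tag{9}$$
Since $0<\rho'(\lambda_*)<\infty$, this completes part 2.

**Step 5: $\lambda\ge\lambda_*$.** Fix $\lambda'\in(0,\lambda_*)$. For large $n$, we can couple $G_n$ so that it contains the random network with parameter $\lambda'$. Apply Lemma 4(b) to the latter and let $L,R\to\infty$. This gives
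$$\liminf_n\mathbb P(G_n\text{ contains a switch})\ge1-e^{-M_{\rm sw}(\lambda')}.$$
By (9), the right side tends to 1 as $\lambda'\uparrow\lambda_*$. Lemma 3 now gives part 3. ∎

## 6. Proof of Theorem B

In [1], failure of ACR is propagated from a small motif along reactions $X_i\rightleftharpoons X_j$. We show that it propagates along all proper reactions.

**Lemma 7.** *Suppose $G$ contains all reactions $0\rightleftharpoons X_i$ and a copy of $H_0$. Let $U$ be the set of species joined to this copy by paths of proper reactions. Then $U$ contains no ACR species.*

*Proof.* Temporarily allow rate constants to be zero. Call a set $T$ of species *good* if the reactions of $G$ inside $T$ can be given rate constants such that:

- both constants of $0\rightleftharpoons X_i$ are positive for every $i\in T$;
- the system on $\mathbb R^T$ has two steady states $x,x'$ that have invertible Jacobians and differ in every coordinate.

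The network $H_0$ admits the system
$$\dot a=(8a-a^2)+(3-ab/2),\qquad\dot b=(27-b)+(3-ab/2).$$
It has steady states $(1,20)$ and $(2,15)$, with Jacobian determinants $1$ and $-\frac12$. Adding $0\rightleftharpoons A$ with small constants shows that $\{A,B\}$ is good.

Let $T$ be good, and let $r$ be a proper reaction with species both inside and outside $T$. We show that adding the species of $r$ to $T$ gives a good set.

Write the equations on $T$ as $\dot x_i=a_i-b_ix_i+h_i(x)$, where $a_i,b_i$ are the constants of $0\rightleftharpoons X_i$. Since $x_i\ne x_i'$, the two steady-state equations determine $(a_i,b_i)$ as a continuous function of $(x,x')$. So by adjusting these constants we can move $(x,x')$ to any nearby pair. We may therefore assume that $x^z\ne (x')^z$ for every nonzero complex $z$ on $T$.

Give each new species $j$ the equation $\dot x_j=1-x_j$, and extend both steady states by $x_j=x'_j=1$. Let $y$ be a side of $r$ meeting $T$, and let $y'$ be the other side. Then $x^y\ne(x')^y$.

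Turn on $y\to y'$ with a small rate constant $\varepsilon>0$. Both steady states persist with invertible Jacobians. They still differ throughout $T$, and still satisfy $x^y\ne(x')^y$. For each new species $j$,
$$x_j-x_j'=\varepsilon(y_j'-y_j)\bigl(x^y-(x')^y\bigr)\ne0,$$
because $r$ is proper. So the enlarged set is good.

By induction, $U$ is good. Give each species outside $U$ the equation $\dot x_j=1-x_j$, and then replace all zero rate constants by small positive ones. The implicit function theorem gives two steady states of $G$ that differ throughout $U$. ∎

**Solitary species.** A solitary species satisfies $\dot x_i=c_0-c_1x_i-c_2x_i^2$, where $c_0>0$ and $c_1,c_2\ge0$ are not both zero. This polynomial has exactly one positive root. By Boros's theorem, every solitary species is therefore an ACR species.

Let $Z$ be the number of solitary species, and suppose $\lambda_n\le\log n$. Fix $j$ species. The reactions of size at least 2 that meet them have total probability $\frac{17}2j\lambda_n+O(\lambda_n/n)$, and each has probability at most $\lambda_n/n$. Hence
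$$\mathbb E\,[Z(Z-1)\cdots(Z-j+1)]=(1+o(1))\nu_n^j.$$
If $\nu_n\to\infty$, then $\lambda_n\le\log n$ eventually, and $Z>0$ w.h.p. by Chebyshev's inequality. If $\nu_n\to\nu<\infty$, then $Z$ converges in law to $\mathrm{Poisson}(\nu)$. This includes the range $\lambda_n>\log n$, where $\nu_n\to0$ and $Z=0$ w.h.p. by monotonicity.

By passing to subsequences, it remains to show that if $\nu_n$ is bounded, then w.h.p. every ACR species is solitary. We have $\nu_n\ge e^{-17/2}n\lambda_n$ when $\lambda_n\le1$, and $\nu_n\ge n^{3/20}$ when $1\le\lambda_n\le\frac1{10}\log n$. So it suffices to treat three cases.

**Case 1: $\lambda_n=O(1/n)$.** The expected number of improper reactions is $O(\lambda_n)$. The expected number of pairs of reactions sharing a species is $O(n\lambda_n^2)$. So w.h.p. there are none of either.

A non-solitary species then lies in no reaction, or in an isolated proper reaction $r$ with at least two species. In the second case, the only steady-state condition on these species is $x^{\gamma_r}=a_r/b_r$. In both cases the concentration can take any positive value.

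**Case 2: $\frac1{10}\log n\le\lambda_n\le\log n$.** Join two species when they share a proper reaction of size 2. This gives an Erdős–Rényi graph with edge probability $q=1-(1-\lambda_n/n)^5$, so
$$\tfrac12\log n-o(1)\le nq\le5\log n.$$
The expected number of its components with $s$ vertices is at most
$$\binom ns s^{s-2}q^{s-1}e^{-qs(n-s)}\le n\bigl(enq\,e^{-q(n-s)}\bigr)^s.$$
This is at most $n^{1-s/2+o(1)}$ for fixed $s$. For large $n$, it is at most $n^{1-s/5}$ for all $s\le n/2$. So w.h.p. the graph consists of one large component and a set $D$ of at most $n^{0.6}$ species lying in components of size at most 2.

The reactions of sizes 3 and 4 are independent of this graph. We use three first-moment bounds.

- Given $D$ as above, the expected number of proper reactions of size 3 or 4 inside $D$ is $O(\lambda_nn^{-0.2})=o(1)$.
- The expected number of adjacent pairs of species sharing no proper reaction with a third species is $O(n^2q\,e^{-17\lambda_n})=o(1)$.
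- The expected number of species lying in an improper reaction, but in no proper reaction of size at least 2, is $O(\lambda_ne^{-17\lambda_n/2})=o(1)$.

All flows are present, since $\lambda_n\ge1$. So w.h.p. the non-solitary species form a single set $U$ connected by proper reactions.

Since $\lambda_n\to\infty$, w.h.p. some reaction $A\rightleftharpoons2A$ is present. For the first such $A$, w.h.p. some reaction $0\rightleftharpoons A+B$ is present too. So $U$ contains a copy of $H_0$. By Lemma 7, $U$ contains no ACR species.

**Case 3: $\lambda_n\ge\log n$.** At $\lambda_n=\log n$ we have $Z=0$ w.h.p. By Case 2, the hypotheses of Lemma 7 then hold w.h.p., with $U$ the set of all species. They are preserved when reactions are added. So for $\lambda_n\ge\log n$, w.h.p. there is no ACR species. ∎
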